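\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bPhi}{\overline{\Phi}}
\newcommand{\indist}{\overset{\mathrm{d}}{\longrightarrow}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}

\title{Limit Laws and Extremal Indices of Gaussian Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

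\begin{document}
\maketitle

\begin{abstract}
Maxima of jointly normal sequences with standard margins are studied without decay conditions on the correlations. A nondegenerate law is shown to be a limit of such maxima, after affine normalization, if and only if it is the law of a non-decreasing convex function of a normal variable. In particular, all Fr\'echet laws occur. For stationary sequences, every limit law is shown to have a log-concave density, so that the Gumbel law is the only possible extreme value type. If the correlations are also monotone, or merely of bounded variation, the limits found by Berman and by Mittal and Ylvisaker are the only ones. Finally, every number in $(0,1)$ is the extremal index of a stationary Gaussian sequence. Its correlations $\rho_k$ can be chosen so that $\rho_k\log k$ grows as slowly as desired, but not so that $\rho_k\log k$ is bounded. The results can be phrased in terms of the diagonal of the Gaussian copula.
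\end{abstract}

\noindent\textbf{Keywords}\\
Berman's condition, copula diagonal, extremal index, Gaussian sequences, log-concavity, maxima

\smallskip
\noindent\textbf{MSC2020}\\
60G70, 60G15, 60G10, 62H05

\section{Introduction}
Let $(X_i)$ be a \emph{Gaussian sequence}, by which we always mean a sequence of jointly normal random variables with mean $0$ and variance $1$, and let $M_n=\max(X_1,\dots,X_n)$. A nondegenerate distribution function $G$ is a \emph{limit law} of $(X_i)$ if there are constants $c_n>0$ and $d_n$ with
\begin{align}\label{eq:central}
  \frac{M_n-d_n}{c_n}\indist G,\qquad n\to\infty.
\end{align}
This article asks which $G$ can occur. We write $\Phi$ for the standard normal distribution function, $\bPhi=1-\Phi$, and $\Lambda(x)=\exp(-\e^{-x})$ for the Gumbel distribution function. Throughout, $Z\sim\Phi$ and $\Gamma\sim\Lambda$ are independent. If $(X_i)$ is stationary, we index it by $\IZ$ and set $\rho_k=\cov(X_0,X_k)$.

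For iid sequences the limit law is $\Lambda$. Berman (1964) showed that neither the limit nor the constants change for stationary sequences with $\rho_k\log k\to0$. Mittal and Ylvisaker (1975, 1976) obtained the law of $\Gamma+\sqrt{2\gamma}Z-\gamma$ when $\rho_k\log k\to\gamma\in(0,\infty)$, and the normal law when $\rho_k\downarrow0$ and $\rho_k\log k\uparrow\infty$. They also found other limits for irregular correlations. The conditions for a normal limit were relaxed by McCormick (1980), Ho and McCormick (1999) and, most recently, Li and Muirhead (2026). The classical theory is presented in Leadbetter et al.\ (1983, Chapters~4 and~6).

Each of these results gives sufficient conditions for a particular limit. They leave open the converse problem, which for iid sequences is solved by the Fisher--Tippett--Gnedenko theorem. Which limit laws are possible at all? Can a Gaussian sequence, stationary or not, be attracted to an extreme value law other than $\Lambda$? Can a stationary Gaussian sequence have an extremal index, in the sense of Leadbetter (1983), other than $0$ or $1$? We answer these three questions. For stationary sequences we also prove that all limit laws are log-concave, and we determine them exactly when the correlations have bounded variation. We do not obtain the exact class for arbitrary stationary sequences.

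More is known in two neighboring settings. If means and variances are unrestricted, Bobkov (2008) characterized the distributions of suprema of Gaussian processes by means of the inequality of Ehrhard (1983); see also Saumard and Wellner (2014, Section~9.3). If the correlations may change with $n$, Hsing et al.\ (1996) obtained an extremal index below $1$ by letting them tend to $1$. Bovier and Kurkova (2004) found a similar loss of intensity in critical generalized random energy models, and Heiny et al.\ (2026) study a further critical array. Such results tune the model to the sample size, whereas \eqref{eq:central} requires one sequence that works for all $n$.

Our notation follows Herrmann et al.\ (2024). If $C_n$ is the copula of $(X_1,\dots,X_n)$ and $\delta_n(u)=C_n(u,\dots,u)$ is its diagonal, then $\Prob(M_n\le x)=\delta_n\{\Phi(x)\}$. They show that the effect of dependence on maxima is carried by the limit of the \emph{diagonal power distortion} $\delta_n(u^{1/r_n})$, and they constrain limit laws by comparing the diagonals in dimensions $n$ and $tn$. We consider the inverse problem for Gaussian copulas. Differentiating a similar comparison in $t$ is one of the two routes by which we obtain log-concavity. The extremal indices can be expressed through the limit of the power distortion, so their theorem carries them over to other margins.

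Section~\ref{sec:general} characterizes the limit laws of Gaussian sequences (Theorem~\ref{thm:all}). Section~\ref{sec:stationary} treats stationary sequences (Theorems~\ref{thm:lc} and~\ref{thm:bv}), and Section~\ref{sec:index} the extremal index (Theorem~\ref{thm:index}). Section~\ref{sec:conclusion} concludes. Auxiliary results are collected in Appendix~\ref{app:aux}, and the theorems are proved in Appendix~\ref{app:proofs}.

\section{Limit laws of Gaussian sequences}\label{sec:general}
It is convenient to describe a distribution by its quantiles on the normal scale.

\begin{definition}
The \emph{normal quantile transform} of a distribution function $G$ is $f_G=G^{-1}\circ\Phi\colon\IR\to\IR$, where $G^{-1}(p)=\inf\{x:G(x)\ge p\}$. We write $f_n$ for the normal quantile transform of $\delta_n\circ\Phi$.
\end{definition}

Thus $f_G$ is non-decreasing and $f_G(Z)\sim G$. Our first result identifies all limit laws.

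\begin{theorem}\label{thm:all}
A nondegenerate distribution function $G$ is a limit law of some Gaussian sequence if and only if $f_G$ is convex. In that case one can take $X_i=s_iZ+(1-s_i^2)^{1/2}Y_i$, with $s_i\in[0,1/2]$ and $Z,Y_1,Y_2,\ldots$ iid standard normal, such that $(M_n-d_n)/c_n\to f_G(Z)$ almost surely.
\end{theorem}

Necessity is a direct consequence of Ehrhard's inequality, and the condition is the one in Bobkov (2008). The new part is that identical margins and convergence along the whole sequence impose no further restriction.

\begin{example}\label{ex:gev}
Let $H_\xi$ be the standard generalized extreme value (GEV) distribution with shape $\xi$. The function $f_\Lambda$ is convex because $\Lambda=H_0$ is the limit law in the iid case. For $\xi>0$, $f_{H_\xi}=\{\exp(\xi f_\Lambda)-1\}/\xi$ is then convex too. Every Fr\'echet law is therefore a limit law of a Gaussian sequence, including those with infinite mean. For $\xi<0$, $f_{H_\xi}$ is nonconstant and bounded above, hence not convex. So the Weibull type never occurs.
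\end{example}

\begin{remark}\label{rem:transfer}
Herrmann et al.\ (2024, Theorem~2.2\,(i)) prove the following for any sequence with copula diagonals $\delta_n$ and continuous margin $F$. Suppose that $F^n(c_n^*x+d_n^*)\to H(x)$ for a GEV distribution $H$, that $r_n\to\infty$, and that $\delta_n(u^{1/r_n})\to D(u)$ on $[0,1]$ with $D$ continuous. Then \eqref{eq:central} holds with $G=D\circ H$, $c_n=c^*_{\lceil r_n\rceil}$ and $d_n=d^*_{\lceil r_n\rceil}$.

By Theorem~\ref{thm:all}, a distortion $D$ can thus come from Gaussian copulas only if $f_{D\circ\Lambda}$ is convex. This excludes, for instance, the Clayton distortion $D(u)=(1-\log u)^{-1/\vartheta}$, $\vartheta>0$, for which $f_{D\circ\Lambda}(z)\sim-\vartheta z^2/2$ as $z\to-\infty$.
\end{remark}

\section{Limit laws of stationary Gaussian sequences}\label{sec:stationary}
\subsection{Arbitrary correlations}
Stationarity restricts the class in Theorem~\ref{thm:all}, even if nothing is assumed about $(\rho_k)$.

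\begin{theorem}\label{thm:lc}
Every limit law of a stationary Gaussian sequence has a log-concave density.
\end{theorem}

A log-concave density has exponentially bounded tails, which rules out the Fr\'echet laws. Together with Example~\ref{ex:gev}, this gives the extremal types theorem for stationary Gaussian sequences.

\begin{corollary}\label{cor:gumbel}
If a limit law of a stationary Gaussian sequence is a GEV distribution, it is of Gumbel type.
\end{corollary}

\begin{remark}
The density of a Gaussian maximum is a sum of log-concave functions, a fact also used by Giessing (2023). Such sums need not be log-concave, and by Example~\ref{ex:gev} neither are their limits. The proof of Theorem~\ref{thm:lc} replaces the sum by a single log-concave term in one of two ways.

If the centering moves when $n$ is multiplied by a constant, the term is the increment $\delta_m\circ\Phi-\delta_{m+1}\circ\Phi$. Here we use the classical convexity of $\Prob(M_m\le x)$ in $m$; see O'Brien et al.\ (1990) for the general theory of limits of stationary maxima. If the centering does not move, we replace the window $\{1,\dots,n\}$ by a parabolic penalty. Such penalties are familiar from Chernoff (1964), whose distribution was shown to be log-concave, by other means, in Balabdaoui and Wellner (2014).
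\end{remark}

\subsection{Correlations of bounded variation}
The next result shows that the list of Berman, Mittal and Ylvisaker is complete for monotone correlations, however erratic $\rho_k\log k$ may be.

\begin{theorem}\label{thm:bv}
The following statements about a nondegenerate $G$ are equivalent:
\begin{enumerate}
\item[(i)] $G$ is a limit law of a stationary Gaussian sequence with non-increasing $(\rho_k)_{k\ge0}$;
\item[(ii)] $G$ is a limit law of a stationary Gaussian sequence with $\sum_{k\ge0}|\rho_{k+1}-\rho_k|<\infty$;
\item[(iii)] $G$ is the law of $a\Gamma+bZ+c$ for some $a,b\ge0$ and $c\in\IR$.
\end{enumerate}
\end{theorem}

\begin{example}
Some regularity is needed in (ii). Let $X_i=Z_1\cos(\alpha i)+Z_2\sin(\alpha i)$ with $Z_1,Z_2$ iid standard normal. If $\alpha=\pi$, then $M_n\to|Z_1|$. If $\alpha/\pi$ is irrational, then $M_n\to(Z_1^2+Z_2^2)^{1/2}$. Both limits have log-concave densities, as Theorem~\ref{thm:lc} requires. Being nonnegative, they are not of the form (iii).
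\end{example}

\section{Stationary Gaussian sequences with asymptotic power diagonals}\label{sec:index}
A stationary Gaussian sequence has \emph{extremal index} $\theta\in[0,1]$ if $\Prob(M_n\le w_n)\to\e^{-\theta\tau}$ whenever $n\bPhi(w_n)\to\tau\in(0,\infty)$. In terms of the diagonal, this reads
\begin{align}\label{eq:power}
  \lim_{n\to\infty}\delta_n(u^{1/n})=u^\theta,\qquad u\in(0,1).
\end{align}
For $\theta>0$, this is an asymptotic power diagonal with rate $r_n=n$ in the terminology of Herrmann et al.\ (2024). Berman's condition gives $\theta=1$, and a constant positive correlation gives $\theta=0$. Since normal pairs with correlation below $1$ are tail independent, one might expect these to be the only values. They are not.

\begin{theorem}\label{thm:index}
\begin{enumerate}
\item[(i)] Let $\theta\in(0,1)$ and $\omega_k\to\infty$. There is a stationary Gaussian sequence with extremal index $\theta$ such that $\rho_k\to0$ and $0\le\rho_k\le\omega_k/\log k$ for all large $k$.
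\item[(ii)] If a stationary Gaussian sequence with $\rho_k=O(1/\log k)$ has an extremal index, then this index is $1$.
\end{enumerate}
\end{theorem}

The sequence in (i) is explicit. Let $\Psi(t)=\int_t^\infty\bPhi(s)\dd s$ and define $\kappa(\lambda)$, $\lambda>0$, by
\begin{align}\label{eq:kappa}
  \Psi\{\kappa(\lambda)\}=\lambda^{-1/4}\log(1/\theta).
\end{align}
Take integers $x_j\to\infty$ with $x_{j+1}-x_j\in\{0,1\}$ and $x_1$ sufficiently large. For $j\ge1$, set
\begin{gather*}
  \lambda_j=\sqrt{2\log x_j},\qquad y_j=\log(2\lambda_1^2)+\sum_{i=1}^j\lambda_i^{-5/4},\\
  \sigma_j=\{\lambda_j-\kappa(\lambda_j)\}\e^{-y_j},\qquad L_j=\exp(\e^{2y_j}/2).
\end{gather*}
Choose primes $p_j\in[x_j,2x_j]$ such that $p_j\neq p_i$ whenever $0<j-i\le\sqrt{x_j}$. The correlations are
\begin{align}\label{eq:rho}
  \rho_k=\sum_{j=1}^\infty\sigma_j^2\,\I_{\{p_j\mid k\}}\,(1-k/L_j)^+,\qquad k\ge1.
\end{align}

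\begin{remark}
Informally, the $j$th term of \eqref{eq:rho} consists of $p_j$ independent normal variables that repeat periodically and are forgotten at lag $L_j$. Given an exceedance of a high level $w$, the current one of them is close to $w\sigma_j$, whereas the largest of them is typically only about $\lambda_j$. Hence only a fraction $\Phi(\lambda_j-w\sigma_j)$ of the expected exceedances is typically realized.

This truncation effect is known from the critical random energy model and its generalizations; see Bovier et al.\ (2002) and Bovier and Kurkova (2004). Coprime periods produce a product structure like that of Bolthausen and Kistler (2006). A single term has a nontrivial effect only for a limited range of $n$. We therefore superpose many slightly subcritical terms, and \eqref{eq:kappa} makes the product of their factors tend to $\theta$ along all integers. For non-Gaussian sequences, Smith (1988) already showed that very rare configurations can carry part of the expected exceedances.
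\end{remark}

\begin{remark}
The sequence \eqref{eq:rho} is a sum of independent finitely dependent sequences and a white noise of variance at least $3/4$. It thus has a spectral density bounded away from $0$, and is a causal moving average of iid normal variables.
\end{remark}

As \eqref{eq:power} involves only the copula, Remark~\ref{rem:transfer} carries Theorem~\ref{thm:index} over to other margins.

\begin{corollary}
Let $F$ be continuous with $F^n(c_n^*x+d_n^*)\to H(x)$ for a GEV distribution $H$, and let $\theta\in(0,1)$. With $(X_i)$ from Theorem~\ref{thm:index}\,(i), the stationary sequence $\widetilde X_i=F^{-1}\{\Phi(X_i)\}$ has Gaussian copulas, is tail independent at every lag, and satisfies $(\max_{1\le i\le n}\widetilde X_i-d_n^*)/c_n^*\indist H^\theta$.
\end{corollary}

\section{Conclusion}\label{sec:conclusion}
The limit laws of Gaussian sequences are the nondegenerate laws with a convex normal quantile transform. Under stationarity, the only GEV type among them is the Gumbel type, while the extremal index takes every value in $[0,1]$. Values in $(0,1)$ become possible as soon as the bound $\rho_k=O(1/\log k)$ is relaxed.

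One question remains. Limit laws of stationary Gaussian sequences satisfy the two conditions of Theorems~\ref{thm:all} and~\ref{thm:lc}, and the Fr\'echet and uniform laws show that neither condition implies the other. We do not know whether the two together are sufficient.

\appendix
\section{Auxiliary results}\label{app:aux}
We repeatedly use the elementary bound
\begin{align}\label{eq:tail}
  \bPhi(t+\varepsilon)\le\e^{-t\varepsilon}\,\bPhi(t),\qquad t,\varepsilon\ge0.
\end{align}

\begin{lemma}\label{lem:ehrhard}
For any Gaussian sequence, $f_n$ is convex. If \eqref{eq:central} holds, then $f_G$ is convex and $\{f_n(z)-d_n\}/c_n\to f_G(z)$ for every $z\in\IR$.
\end{lemma}
\begin{proof}
Let $\nu$ be the standard Gaussian measure on $\IR^n$. Ehrhard (1983) proved that for closed convex sets $A,B$ with measures in $(0,1)$ and $t\in(0,1)$,
\[
  \Phi^{-1}[\nu\{tA+(1-t)B\}]\ge t\Phi^{-1}\{\nu(A)\}+(1-t)\Phi^{-1}\{\nu(B)\}.
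\]
Represent $X_1,\dots,X_n$ as linear forms on $(\IR^n,\nu)$. The sets $A_x=\{M_n\le x\}$ are convex, and $tA_x+(1-t)A_{x'}\subseteq A_{tx+(1-t)x'}$. For $x=f_n(z)$ and $x'=f_n(z')$ we get $\nu(A_{tx+(1-t)x'})\ge\Phi\{tz+(1-t)z'\}$. This is the convexity of $f_n$.

Under \eqref{eq:central}, $(f_n-d_n)/c_n\to f_G$ at the continuity points of $f_G$. So $f_G$ satisfies the convexity inequality on triples of continuity points, and by left-continuity on all triples. Being convex, $f_G$ is continuous, and the convergence holds everywhere.
\end{proof}

Call a finite measure on $\IR$ \emph{log-concave} if it is a nonnegative multiple of a point mass or has a log-concave density. We use two standard facts due to Pr\'ekopa (1973) and Borell (1974, 1975); see also Saumard and Wellner (2014). First, the image under a linear form of a finite measure with log-concave density on $\IR^d$ is log-concave. Second, weak limits of log-concave measures are log-concave.

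\begin{lemma}\label{lem:lc}
\begin{enumerate}
\item[(i)] Let $\xi$ be a centered normal vector in $\IR^d$, $K\subseteq\IR^{d+1}$ a convex Borel set and $\pi$ a linear form on $\IR^{d+1}$. If the measure $A\mapsto\int_\IR\Prob\{(\xi,t)\in K,\ \pi(\xi,t)\in A\}\dd t$ is finite, it is log-concave.
\item[(ii)] Let $\mu_n$ be log-concave and $\mu$ finite. If $\mu_n(I)\to\mu(I)$ for all bounded intervals $I$ whose endpoints are not atoms of $\mu$, then $\mu$ is log-concave.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), write $\xi$ as a linear image of a standard normal vector. The normal density times the indicator of a convex set is log-concave, so the first fact applies. For (ii), the restrictions of $\mu_n$ to such an interval $I$ are log-concave and converge weakly to the restriction of $\mu$. Apply the second fact, and apply it again as $I\uparrow\IR$.
\end{proof}

For the rest of the paper, $\ell=\log n$. Given $\tau>0$, we let $w=w_n$ solve $\Phi(w)=\e^{-\tau/n}$, so that $\Prob(M_n\le w)=\delta_n(u^{1/n})$ with $u=\e^{-\tau}$. By Mills' ratio,
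\begin{align}\label{eq:w}
  w^2=2\ell-\log\ell+O(1).
\end{align}

\begin{lemma}\label{lem:compare}
Fix $\tau>0$, $\eta\in(0,1)$ and $0<\alpha<(1-\eta)/(1+\eta)$. Let $M^a$ and $M^b$ be the maxima of normal vectors in $\IR^n$ with standard margins and correlations $(a_{ij})$ and $(b_{ij})$. Suppose that $m_{ij}=\max(|a_{ij}|,|b_{ij}|)\le\eta$ for $i\ne j$. Then
\[
  \Prob(M^a\le w)-\Prob(M^b\le w)\le\frac{C\ell}{n^2}\sum_{j-i\ge n^\alpha}(a_{ij}-b_{ij})^+\e^{2\ell m_{ij}}+o(1),
\]
where $C$ and the $o(1)$ term depend only on $\tau,\eta,\alpha$.
\end{lemma}
\begin{proof}
By the normal comparison lemma (Leadbetter et al., 1983, Theorem~4.2.1), the left-hand side is at most
\[
  \frac1{2\pi}\sum_{i<j}(a_{ij}-b_{ij})^+(1-m_{ij}^2)^{-1/2}\exp\{-w^2/(1+m_{ij})\}.
\]
By \eqref{eq:w}, the pairs with $j-i<n^\alpha$ contribute $O\{n^{1+\alpha}(\ell/n^2)^{1/(1+\eta)}\}=o(1)$. For the other pairs use $\exp\{-w^2/(1+m)\}\le\e^{-w^2}\e^{w^2m}$, where $\e^{-w^2}=O(\ell/n^2)$ and $w^2\le2\ell$ for large $n$.
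\end{proof}

\begin{lemma}\label{lem:cond}
For each $n$, let $(S_1,\dots,S_n)$ be centered normal with common variance $s^2=O(\ell^{-3/4})$, and suppose that $\Prob(\max_i|S_i|>\ell^{-1/4})\to0$. Let $\xi_1,\dots,\xi_n$ be iid standard normal and independent of $(S_i)$. Then
\[
  \Prob\Bigl[\max_{i\le n}\{S_i+(1-s^2)^{1/2}\xi_i\}\le w\Bigr]=\E\,\e^{-\tau W}+o(1),\qquad W=\frac1n\sum_{i=1}^n\e^{wS_i-w^2s^2/2}.
\]
\end{lemma}
\begin{proof}
Given $(S_i)$, the probability is $\prod_i\Phi(t_i)$ with $t_i=(w-S_i)(1-s^2)^{-1/2}$. Uniformly for $|S_i|\le\ell^{-1/4}$, we have $t_i/w\to1$ and
\[
  t_i^2=w^2-2wS_i+w^2s^2+O(S_i^2+w|S_i|s^2+w^2s^4),
\]
where the error is $o(1)$. Mills' ratio gives $-\log\Phi(t_i)=\{1+o(1)\}(\tau/n)\e^{wS_i-w^2s^2/2}$. The product is therefore $\exp[-\{1+o(1)\}\tau W]=\e^{-\tau W}+o(1)$, uniformly on an event whose probability tends to $1$.
\end{proof}

\section{Proofs of the theorems}\label{app:proofs}

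\begin{proof}[Proof of Theorem~\ref{thm:all}]
Necessity is Lemma~\ref{lem:ehrhard}. Conversely, let $f=f_G$ be convex, and let $z\mapsto\alpha_jz+\beta_j$, $j\in\IN$, be supporting lines of $f$ at the rational points. Then $\alpha_j\ge0$ and $f(z)=\sup_j(\alpha_jz+\beta_j)$ for all $z$. Put $a_m=m^{-1/4}$, $b_m=m^{1/2}$ and
\[
  J_m=\{j\le m:\ a_m\alpha_j\le1/2,\ a_m|\beta_j|\le1/2\}.
\]
These sets increase to $\IN$. For $j\in J_m$, let
\[
  s_{mj}=a_m\alpha_j,\qquad t_{mj}=\frac{b_m+a_m\beta_j}{(1-s_{mj}^2)^{1/2}}\ge\frac{\sqrt m}2,\qquad N_{mj}=\lceil1/\bPhi(t_{mj})\rceil.
\]
Block $m$ consists of the variables $s_{mj}Z+(1-s_{mj}^2)^{1/2}Y_{mji}$ for $j\in J_m$ and $i\le N_{mj}$, where $Z$ and all $Y_{mji}$ are iid standard normal. Listing the blocks one after the other defines $(X_i)$.

Let $\varepsilon=m^{-1/3}$ and $t=t_{mj}$. Since $1\le N_{mj}\bPhi(t)\le2$, \eqref{eq:tail} gives, for large $m$,
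\[
  \Prob\bigl(|\max_iY_{mji}-t|>\varepsilon\bigr)\le2\e^{-t\varepsilon}+\exp\{-\e^{(t-\varepsilon)\varepsilon}\}.
\]
As $t\varepsilon\ge m^{1/6}/2$, these bounds are summable over $m$ and $j\le m$. By the Borel--Cantelli lemma, the maximum $B_m$ of block $m$ almost surely satisfies
\[
  B_m=b_m+a_m\max_{j\in J_m}(\alpha_jZ+\beta_j)+O(m^{-1/3})=b_m+a_m\{f(Z)+o(1)\}.
\]
For each fixed $y$, the sequence $b_m+a_my$ is eventually increasing and tends to $\infty$. Hence also $\max_{k\le m}B_k=b_m+a_m\{f(Z)+o(1)\}$. If $X_n$ lies in block $m$, set $c_n=a_m$ and $d_n=b_m$. Then $\max_{k\le m-1}B_k\le M_n\le\max_{k\le m}B_k$. Because $a_{m-1}/a_m\to1$ and $b_m-b_{m-1}=o(a_m)$, we conclude that $(M_n-d_n)/c_n\to f(Z)$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
By Lemma~\ref{lem:ehrhard}, $f=f_G$ is convex. It is non-decreasing and nonconstant, so $f(z)\to\infty$ as $z\to\infty$. Pick $z_0<z_1$ with $f(z_0)<f(z_1)$. After an affine change of $G$, the same lemma allows us to assume that
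\[
  d_n=f_n(z_0),\qquad c_n=f_n(z_1)-f_n(z_0),\qquad f(z_0)=0,\qquad f(z_1)=1.
\]

\emph{Step 1: a subsequence on which the scale is stable.} The quantile $f_n(z)$ is non-decreasing in $n$. For $K\in\IN$, define $z^{(K)}$ by $\bPhi(z^{(K)})=\bPhi(z)/K$. If $m\le Kn$, stationarity gives $\Prob(M_m>x)\le K\Prob(M_n>x)$, and hence
\begin{align}\label{eq:union}
  f_m(z)\le f_n(z^{(K)}).
\end{align}
With $n=1$ and $K=m$, \eqref{eq:union} and \eqref{eq:tail} yield $f_m(z)\le z+(\log m)/z$ for $z>0$. The slopes of the convex function $f_m$ are thus at most $1$, so $c_m\le z_1-z_0$ for all $m$.

Now fix $K\ge2$. Uniformly in $n\le m\le Kn$, \eqref{eq:union} gives
\begin{align}\label{eq:shift}
  0\le(d_m-d_n)/c_n\le f(z_0^{(K)})+o(1).
\end{align}
For fixed $z$, it follows that
\[
  c_m\{f(z)+o(1)\}=f_m(z)-d_m\ge f_n(z)-d_m\ge c_n\{f(z)-f(z_0^{(K)})+o(1)\}.
\]
Letting $n\to\infty$ and then $z\to\infty$, we obtain
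\begin{align}\label{eq:mono}
  \liminf_{n\to\infty}\min_{n\le m\le Kn}c_m/c_n\ge1.
\end{align}
On the other hand, $\liminf_nc_{Kn}/c_n\le1$ because $(c_n)$ is bounded. Applying \eqref{eq:mono} to both $c_m/c_n$ and $c_{Kn}/c_m$, we find arbitrarily large $n$ for which $\max_{n\le m\le Kn}|c_m/c_n-1|\le1/K$. Choosing one such $n$ for each $K$ gives a subsequence along which $c_{\lfloor tn\rfloor}/c_n\to1$ for all $t\ge1$.

By \eqref{eq:shift} and Helly's selection theorem, we may also assume that $(d_{\lfloor tn\rfloor}-d_n)/c_n\to B(t)$ for all $t\ge1$, where $B\ge0$ is finite and non-decreasing. Along this subsequence,
\begin{align}\label{eq:tn}
  (M_{\lfloor tn\rfloor}-d_n)/c_n\indist G\{\,\cdot-B(t)\},\qquad t\ge1.
\end{align}

\emph{Step 2: the case where $B$ is not constant on $[2,\infty)$.} By stationarity,
\[
  q_m(x):=\delta_m\{\Phi(x)\}-\delta_{m+1}\{\Phi(x)\}=\Prob(X_1\le x,\dots,X_m\le x,\ X_0>x).
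\]
So $q_m(x)$ is non-increasing in $m$, and $q_m\le1/m$ because $\sum_mq_m\le1$. The measure $q_m(x)\dd x$ has finite mass $\E(X_0-M_m)^+$ and is log-concave by Lemma~\ref{lem:lc}\,(i).

For an interval $I=[a,b]$, let $h_n$ be the piecewise linear function on $[1,\infty)$ with the values
\[
  h_n(m/n)=\int_I\delta_m\{\Phi(c_nx+d_n)\}\dd x,\qquad m\ge n.
\]
Its right derivative at $t$ is $-n\int_Iq_{\lfloor tn\rfloor}(c_nx+d_n)\dd x$, so $h_n$ is convex. By \eqref{eq:tn} and $q_m\le1/m$,
\[
  h_n(t)\to h(t)=\int_IG\{x-B(t)\}\dd x.
\]
Hence $h$ is convex, and in particular locally Lipschitz on $(1,\infty)$.

Given $T>1$, take $I=[-1,B(T)+1]$. For $1<t<t'\le T$,
\[
  h(t)-h(t')=\int_{B(t)}^{B(t')}\{G(b-s)-G(a-s)\}\dd s\ge\{G(1)-G(-1)\}\{B(t')-B(t)\},
\]
and $G(1)-G(-1)\ge\Phi(z_1)-\Phi(z_0)>0$. Therefore $B$ is locally Lipschitz on $(1,\infty)$. Since it is not constant there, $B'(t)$ exists and is positive for some $t>1$.

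Fix this $t$, and let $I=[a,b]$ be any interval such that $G$ is continuous at $a-B(t)$ and $b-B(t)$. The corresponding $h$ is differentiable at $t$. One-sided derivatives of converging convex functions converge wherever the limit is differentiable, so
\[
  n\int_Iq_{\lfloor tn\rfloor}(c_nx+d_n)\dd x\to B'(t)\bigl[G\{b-B(t)\}-G\{a-B(t)\}\bigr].
\]
By Lemma~\ref{lem:lc}\,(ii), the law $G$ is log-concave. As it is nondegenerate, it has a log-concave density.

\emph{Step 3: the case where $B$ is constant on $[2,\infty)$.} Replace each $n$ in the subsequence by $2n$. Then $(M_{Kn}-d_n)/c_n\indist G$ for every $K\in\IN$. Choose integers $K_n\to\infty$ so slowly that this remains true with $K=7K_n$. Put
\[
  R=K_nn,\qquad\eta=c_n/R^2,\qquad M'=\max_{|i|\le3R}X_i.
\]
We have $M_n\le M'$, and $M'$ is stochastically smaller than $M_{7R}$. Thus $U=(M_n-d_n)/c_n$ and $U'=(M'-d_n)/c_n$ both converge in distribution to $G$, and $U\le U'$. So $\E(\arctan U'-\arctan U)\to0$, and tightness gives $M'-M_n=o_\Prob(c_n)$.

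Let $S$ be uniform on $(0,1)$ and independent of $(X_i)$. The variables $\widehat X_i=X_i-\eta(i-S)^2$, $i\in\IZ$, are almost surely distinct. Consider the events
\[
  E_i=\bigl\{|i-S|\le R,\ \widehat X_j\le\widehat X_i\text{ whenever }|j-i|\le2R\bigr\}.
\]
They are almost surely disjoint, because any two indices with $|i-S|\le R$ are at most $2R$ apart. Let $T$ maximize $\widehat X_i$ over $|i|\le3R$. Then $\widehat X_T\ge M_n-\eta n^2=M_n-c_n/K_n^2$, and therefore
\[
  M_n-c_n/K_n^2\le X_T\le M',\qquad(T-S)^2/R^2\le(M'-M_n)/c_n+1/K_n^2.
\]
The first relation shows that $(X_T-d_n)/c_n\indist G$. By the second, $|T-S|\le R$ with probability tending to $1$. In that case $|T|\le R$, and $E_T$ occurs. The subprobability measure
\[
  \mu_n(A)=\sum_{i\in\IZ}\Prob(E_i,\ X_i\in A)
\]
thus differs from the law of $X_T$ by $o(1)$ in total variation.

In the $i$th summand, shift time by $i$ and substitute $t=i-S$. Stationarity gives
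\[
  \mu_n(A)=\int_{-R}^R\Prob\bigl\{X_0\in A,\ X_k-X_0\le\eta(k^2+2kt)\text{ for all }|k|\le2R\bigr\}\dd t.
\]
These inequalities are affine in $(X_{-2R},\dots,X_{2R},t)$ jointly, so $\mu_n$ is log-concave by Lemma~\ref{lem:lc}\,(i). Its image under $x\mapsto(x-d_n)/c_n$ converges weakly to $G$, which therefore has a log-concave density.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bv}]
Clearly (i) implies (ii). Assume (iii). If $b=0$, take an iid sequence, and if $a=0$, take $X_i=Z$ for all $i$. Otherwise let $\rho_k=\gamma/\log(k+\e^\gamma)$ with $\sqrt{2\gamma}=b/a$. This is a correlation function by P\'olya's criterion, and $\rho_k\log k\to\gamma$. By Mittal and Ylvisaker (1975), the law of $\Gamma+\sqrt{2\gamma}Z-\gamma$ is a limit law. This proves (i).

Now assume (ii). The limit $\rho_\infty=\lim_k\rho_k$ is the spectral mass at $0$. If $\rho_\infty=1$, then $M_n=X_1$ and $G$ is normal. Otherwise $(\rho_k-\rho_\infty)/(1-\rho_\infty)$ is a correlation function tending to $0$. The supremum of its modulus over $k\ge1$ is then strictly smaller than some $\eta<1$. Fix $0<\alpha<(1-\eta)/(1+\eta)$.

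\emph{Step 1: a subsequence on which the correlations are flat.} Let $V(k)=\sum_{j\ge k}|\rho_{j+1}-\rho_j|$ and $\varepsilon>0$. The sequence $V(k)+\varepsilon\log\log k$, $k\ge2$, tends to $\infty$, so it attains a new maximum at infinitely many $n$. For large such $n$ and $n^\alpha\le k\le n$,
\[
  |\rho_k-\rho_n|\le V(k)-V(n)\le\varepsilon\log\frac{\log n}{\log k}\le\frac{\varepsilon\log(n/k)}{\alpha\ell}.
\]
Hence there are a subsequence and numbers $h=h_n$ with $n^{\alpha-1}\le h=o(1/\ell)$ such that
\begin{align}\label{eq:flat}
  |\rho_k-\rho_n|\le h\log(n/k),\qquad n^\alpha\le k\le n.
\end{align}
We work along this subsequence.

\emph{Step 2: removing a common factor.} As in McCormick (1980), the factor is built from the sample mean $\bar X$ of $X_1,\dots,X_n$. By \eqref{eq:flat} and $\sum_{k\le n}\log(n/k)\le n$, we have $\cov(X_i,\bar X)=\rho_n+O(h)$ uniformly in $1\le i\le n$. Let $\zeta$ be an independent standard normal variable, and put
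\[
  v=\var(\bar X)+h,\qquad Z_n=(\bar X+\sqrt h\,\zeta)/\sqrt v,\qquad\gamma_i=\cov(X_i,Z_n).
\]
Then $h\le v=\rho_n+O(h)$ and $\gamma_i=\{v+O(h)\}/\sqrt v$. Consequently,
\begin{align}\label{eq:loadings}
  \gamma_i=\sqrt v+O(\sqrt h),\qquad\gamma_i\gamma_j=v+O(h).
\end{align}
The standard normal variables $Y_i=(X_i-\gamma_iZ_n)(1-\gamma_i^2)^{-1/2}$ are jointly independent of $Z_n$. For $k=|i-j|\ge1$, their correlation is $\{\rho_k-\rho_n+O(h)\}/\{1-\rho_n+O(h)\}$. For large $n$, its modulus is at most $\eta$, and at most $Ch\{1+\log(n/k)\}$ if $k\ge n^\alpha$.

We compare $(Y_i)$ with an iid vector by Lemma~\ref{lem:compare}, in both directions. Since $2Ch\ell\le1/2$ eventually,
\[
  \bigl|\Prob(\max_iY_i\le w)-\e^{-\tau}\bigr|\le\frac{C'h\ell}{n}\sum_{k=1}^n\{1+\log(n/k)\}(n/k)^{1/2}+o(1)\to0
\]
for every $\tau>0$. So $\Gamma_n=\sqrt{2\ell}\,(\max_iY_i-d_n^*)\indist\Lambda$, where $d_n^*$ is the centering of the iid case.

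\emph{Step 3: the limit.} By \eqref{eq:loadings}, $X_i=\sqrt vZ_n+\sqrt{1-v}\,Y_i+O(\sqrt h|Z_n|+h|Y_i|)$. As $\max_i|Y_i|=O_\Prob(\sqrt\ell)$,
\[
  M_n=\sqrt{1-v}\,d_n^*+\sqrt v\,Z_n+\sqrt{(1-v)/(2\ell)}\;\Gamma_n+o_\Prob(\ell^{-1/2}),
\]
where $Z_n$ and $\Gamma_n$ are independent and $v\to\rho_\infty<1$. Subtract the first term and divide by the sum of the coefficients of $Z_n$ and $\Gamma_n$. Along a further subsequence, the result converges in distribution to $bZ+(1-b)\Gamma$ for some $b\in[0,1]$. The convergence to types theorem now gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
We begin with part~(i).

\emph{Step 1: the correlation function.} By \eqref{eq:kappa}, $\kappa(\lambda)\to\infty$ and $\kappa(\lambda)=O(\sqrt{\log\lambda})$ as $\lambda\to\infty$. For large $\lambda$, we also have $\kappa'=\Psi(\kappa)/\{4\lambda\bPhi(\kappa)\}\in[0,1]$, because $\Psi(\kappa)\le\bPhi(\kappa)/\kappa$ by \eqref{eq:tail}. Take $x_1$ so large that $1\le\kappa(\lambda)\le\lambda/2$ for $\lambda\ge\lambda_1$, and that $[x,2x]$ contains more than $\sqrt x$ primes for $x\ge x_1$. The latter is possible by the prime number theorem, and it allows the $p_j$ to be chosen recursively.

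Let $g_j=\lambda_j^4\e^{-2y_j}$. Since $\lambda_{j+1}^2-\lambda_j^2\le2/x_j$, we have, for $x_1$ large,
\[
  g_{j+1}/g_j\le\exp(1/x_j-2\lambda_{j+1}^{-5/4})\le1-\lambda_j^{-2}.
\]
Hence $\sigma_j^2\le\lambda_j^{-2}g_j\le g_j-g_{j+1}$, so that
\begin{align}\label{eq:V}
  V_j:=\sum_{i\ge j}\sigma_i^2\le\lambda_j^4\e^{-2y_j},\qquad V_1\le1/4.
\end{align}
The functions $k\mapsto\I_{\{p\mid k\}}$ and $k\mapsto(1-|k|/L)^+$ are positive definite on $\IZ$, and so is their product. Adding a white noise of variance $1-V_1$ shows that \eqref{eq:rho} defines a stationary Gaussian sequence.

Let $J(k)=\min\{j:L_j\ge k\}$. Then $\e^{2y_{J(k)}}\ge2\log k$, and \eqref{eq:V} gives
\begin{align}\label{eq:rhobound}
  0\le\rho_k\le V_{J(k)}\le\lambda_{J(k)}^4/(2\log k),\qquad k\ge2.
\end{align}
From $\lambda_j^2\le2\log(x_1+j)$ we get $y_j\ge\sqrt j$ for large $j$. So $J(k)\le(\log\log k)^2$ for large $k$, and
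\begin{align}\label{eq:slow}
  \lambda_{J(k)}^2=O(\log\log\log k).
\end{align}
In particular, $\rho_k\to0$. Moreover, $\lambda_{J(k)}\le\lambda_k$ for large $k$. If $(x_j)$ grows so slowly that $\lambda_k^4\le2\omega_k$ eventually, then $\rho_k\le\omega_k/\log k$ for large $k$.

\emph{Step 2: reduction to periodic sequences.} Fix $\tau>0$. We must show that $\Prob(M_n\le w)\to\e^{-\theta\tau}$. Write
\[
  J=J(n),\quad x=x_J,\quad\lambda=\lambda_J,\quad\kappa=\kappa(\lambda),\quad\Delta=\lambda^{-5/4},\quad N=\lceil\lambda^2\rceil.
\]
Then $\lambda\to\infty$, $x=\e^{\lambda^2/2}$, and $\lambda^2=O(\log\log\ell)$ by \eqref{eq:slow}. For $J-1\le j\le J+N$ we have $|x_j-x|\le N$. Hence, uniformly in these $j$,
\begin{align}\label{eq:window}
  \lambda_j=\lambda\{1+O(1/x)\},\qquad y_j-y_J=(j-J)\Delta+o(\Delta),\qquad x/2\le p_j\le3x.
\end{align}
The primes $p_j$ in this range are distinct for large $n$, since $N+1\le\sqrt{x_{J-1}}$. Define
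\[
  A^-=\{J+1,\dots,J+N\},\quad v^-=0,\qquad A^+=\{J-1,\dots,J+N\},\quad v^+=V_{J+N+1},
\]
and the correlations
\[
  \rho_k^\pm=v^\pm+\sum_{j\in A^\pm}\sigma_j^2\I_{\{p_j\mid k\}},\qquad k\ge1.
\]
By \eqref{eq:V}, \eqref{eq:window} and $\e^{2y_J}\ge2\ell$, we have for large $n$
\begin{align}\label{eq:small}
  \rho_k^\pm\le V_{J-1}\le\lambda^4/\ell,\qquad\ell v^+=O\{\lambda^4\exp(-\lambda^{3/4})\}\to0.
\end{align}

Since $L_{J-1}<n\le L_J$ and $\log L_j=\exp(2\lambda_j^{-5/4})\log L_{j-1}$, we have $L_{J-2}\le n^{1-\Delta}$ and $L_{J+1}\ge n^{1+\Delta}$ for large $n$. The first bound gives $\rho_k\le\rho_k^+$ for $k>n^{1-\Delta}$. The second gives $\rho_k^--\rho_k\le n^{-\Delta}$ for $k<n$. Thus
\[
  \sum_{k=1}^{n-1}(\rho_k-\rho_k^+)^+\le n^{1-\Delta},\qquad\sum_{k=1}^{n-1}(\rho_k^--\rho_k)^+\le n^{1-\Delta}.
\]
All three correlation functions lie in $[0,1/4]$ for $k\ge1$. By \eqref{eq:rhobound} and \eqref{eq:small}, they are at most $\lambda^4/\ell$ for $\sqrt n\le k<n$. Let $M_n^\pm$ be the maxima corresponding to $\rho^\pm$. Lemma~\ref{lem:compare} with $\eta=1/4$ and $\alpha=1/2$ yields
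\begin{align}\label{eq:sandwich}
  \Prob(M_n^-\le w)-o(1)\le\Prob(M_n\le w)\le\Prob(M_n^+\le w)+o(1),
\end{align}
because the main term in that lemma is $O\{\ell\exp(2\lambda^4-\Delta\ell)\}$, which tends to $0$.

\emph{Step 3: factorization.} Let $(A,v)$ be either $(A^-,v^-)$ or $(A^+,v^+)$. The corresponding sequence has the form in Lemma~\ref{lem:cond} with
\[
  S_i=\sqrt v\,Z+\sum_{j\in A}\sigma_jY_{j,\,i\bmod p_j},\qquad s^2\le\lambda^4/\ell,
\]
where $Z$ and the $Y_{j,a}$ are iid standard normal. The sequence $(S_i)$ has period $P=\prod_{j\in A}p_j=\exp\{O(\lambda^4)\}$. So $P=o(n)$ and
\[
  \Prob(\max_i|S_i|>\ell^{-1/4})\le2P\exp\{-\sqrt\ell/(2\lambda^4)\}\to0.
\]
Lemma~\ref{lem:cond} therefore applies. The summands of $W$ are positive and periodic, so $W$ equals $1+O(P/n)$ times their average over one period. By the Chinese remainder theorem, this average is
\[
  \e^{w\sqrt vZ-w^2v/2}\prod_{j\in A}W_j,\qquad W_j=\frac1{p_j}\sum_{a=0}^{p_j-1}\e^{\beta_jY_{j,a}-\beta_j^2/2},\qquad\beta_j=w\sigma_j.
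\]
The first factor tends to $1$ in probability by \eqref{eq:small}. In view of \eqref{eq:sandwich}, it remains to show that $\prod_{j\in A}W_j\to\theta$ in probability.

\emph{Step 4: the deterministic product.} Put $b_j=\lambda-\beta_j$. Since $\e^{y_J-\Delta}<\sqrt{2\ell}\le\e^{y_J}$ and $(\log\ell)/\ell=o(\Delta)$, \eqref{eq:w} gives $\log w=y_J+O(\Delta)$. Together with \eqref{eq:window} and $0\le\kappa'\le1$, this shows that, uniformly in $j\in A$,
\[
  b_j=h\{(j-J)\Delta+O(\Delta)\},\qquad\text{where }h(t)=\lambda-(\lambda-\kappa)\e^{-t}.
\]
The function $h$ is increasing, $h(0)=\kappa$, and $\lambda\Delta\to0$. For large $n$ we thus have
\begin{align}\label{eq:b}
  b_j\ge\kappa-1\quad\text{for all }j\in A,\qquad b_j\ge\sqrt\lambda/2\quad\text{if }j-J>\lambda^{3/4}.
\end{align}
By monotonicity, $\sum_{j\in A}\bPhi(b_j)$ differs from the corresponding integral by a bounded number of terms, each at most $\bPhi(\kappa-1)$. That is,
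\[
  \sum_{j\in A}\bPhi(b_j)=\frac1\Delta\int_0^{N\Delta}\bPhi\{h(t)\}\dd t+o(1).
\]
The range $t>\lambda^{-1/2}$ contributes at most $N\bPhi(\sqrt\lambda/2)\to0$. On $[0,\lambda^{-1/2}]$ we have $h'(t)=\lambda\{1+o(1)\}$ uniformly. This range therefore contributes
\[
  \frac{1+o(1)}{\lambda\Delta}\bigl[\Psi(\kappa)-\Psi\{h(\lambda^{-1/2})\}\bigr]\to\log(1/\theta),
\]
by \eqref{eq:kappa}, $\lambda\Delta=\lambda^{-1/4}$ and $h(\lambda^{-1/2})\ge\sqrt\lambda/2$. Since $\min_jb_j\to\infty$, we conclude that
\begin{align}\label{eq:product}
  \sum_{j\in A}\bPhi(b_j)\to\log(1/\theta),\qquad\prod_{j\in A}\Phi(b_j)\to\theta.
\end{align}

\emph{Step 5: truncation.} Let $W_j'$ be obtained from $W_j$ by deleting the summands with $Y_{j,a}>\lambda$. The $W_j'$ are independent, with
\[
  \E W_j'=\Phi(b_j),\qquad\var(W_j')\le p_j^{-1}\e^{\beta_j^2}\Phi(\lambda-2\beta_j).
\]
Recall that $p_j^{-1}\le2\e^{-\lambda^2/2}$. If $\beta_j<\lambda/2$, the variance is at most $2\e^{-\lambda^2/4}$. If $\beta_j\ge\lambda/2$, it is at most
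\[
  2\exp\{-\lambda^2/2+\beta_j^2-(2\beta_j-\lambda)^2/2\}=2\e^{-b_j^2}.
\]
As $\e^{-b^2}=o\{\bPhi(b)\}$ for $b\to\infty$, \eqref{eq:b} and \eqref{eq:product} give $\sum_{j\in A}\var(W_j')\to0$. Hence
\[
  \frac{\E\{(\prod_jW_j')^2\}}{(\E\prod_jW_j')^2}=\prod_{j\in A}\Bigl\{1+\frac{\var(W_j')}{\Phi(b_j)^2}\Bigr\}\to1,
\]
and $\prod_{j\in A}W_j'\to\theta$ in probability.

To remove the truncation, split $A$ into $A_1=\{j\in A:j-J\le\lambda^{3/4}\}$ and $A_2=A\setminus A_1$. We have $\Prob(W_j\ne W_j')\le p_j\bPhi(\lambda)=O(1/\lambda)$. So $W_j=W_j'$ for all $j\in A_1$ with probability $1-O(\lambda^{-1/4})$. By \eqref{eq:b},
\[
  \E\Bigl|\prod_{j\in A_2}W_j-\prod_{j\in A_2}W_j'\Bigr|=1-\prod_{j\in A_2}\Phi(b_j)\le N\bPhi(\sqrt\lambda/2)\to0.
\]
Since $\prod_{j\in A_1}W_j'$ has mean at most $1$, it follows that $\prod_{j\in A}W_j-\prod_{j\in A}W_j'\to0$ in probability. This proves part~(i).

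For part~(ii), note that $\rho_k\to0$, so $\sup_{k\ge1}|\rho_k|<\eta$ for some $\eta<1$. Fix $0<\alpha<(1-\eta)/(1+\eta)$. There is a $K>0$ with $\rho_k\le K/\ell$ for all $k\ge n^\alpha$. We compare $(X_1,\dots,X_n)$ with the vector of constant correlation $K/\ell$, so that the sum in Lemma~\ref{lem:compare} vanishes. Lemma~\ref{lem:cond} with $S_i=\sqrt{K/\ell}\,Z$ then gives
\[
  \e^{-\theta\tau}=\lim_{n\to\infty}\Prob(M_n\le w)\le\E\exp\bigl(-\tau\e^{\sqrt{2K}Z-K}\bigr),\qquad\tau>0.
\]
Subtract both sides from $1$, divide by $\tau$ and let $\tau\downarrow0$. This yields $\theta\ge\E\,\e^{\sqrt{2K}Z-K}=1$.
\end{proof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{-1.5em}
\setlength{\leftskip}{1.5em}
\setlength{\parskip}{2pt}

\noindent\hspace*{-1.5em}Balabdaoui, F. and Wellner, J. A. (2014). Chernoff's density is log-concave. \emph{Bernoulli}, 20, 231--244.

Berman, S. M. (1964). Limit theorems for the maximum term in stationary sequences. \emph{Ann. Math. Statist.}, 35, 502--516.

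Bobkov, S. G. (2008). A note on the distributions of the maximum of linear Bernoulli processes. \emph{Electron. Commun. Probab.}, 13, 266--271.

Bolthausen, E. and Kistler, N. (2006). On a nonhierarchical version of the generalized random energy model. \emph{Ann. Appl. Probab.}, 16, 1--14.

Borell, C. (1974). Convex measures on locally convex spaces. \emph{Ark. Mat.}, 12, 239--252.

Borell, C. (1975). Convex set functions in $d$-space. \emph{Period. Math. Hungar.}, 6, 111--136.

Bovier, A. and Kurkova, I. (2004). Derrida's generalised random energy models 1: models with finitely many hierarchies. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 40, 439--480.

Bovier, A., Kurkova, I. and L\"owe, M. (2002). Fluctuations of the free energy in the REM and the $p$-spin SK models. \emph{Ann. Probab.}, 30, 605--651.

Chernoff, H. (1964). Estimation of the mode. \emph{Ann. Inst. Statist. Math.}, 16, 31--41.

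Ehrhard, A. (1983). Sym\'etrisation dans l'espace de Gauss. \emph{Math. Scand.}, 53, 281--301.

Giessing, A. (2023). Anti-concentration of suprema of Gaussian processes and Gaussian order statistics. arXiv:2310.12119.

Heiny, J., Jiang, T., Pham, T. and Qi, Y. (2026). Maximum of sparsely equicorrelated Gaussian fields and applications. arXiv:2603.05306.

Herrmann, K., Hofert, M. and Ne\v{s}lehov\'a, J. G. (2024). Limiting behavior of maxima under dependence. arXiv:2405.02833.

Ho, H.-C. and McCormick, W. P. (1999). Asymptotic distribution of sum and maximum for Gaussian processes. \emph{J. Appl. Probab.}, 36, 1031--1044.

Hsing, T., H\"usler, J. and Reiss, R.-D. (1996). The extremes of a triangular array of normal random variables. \emph{Ann. Appl. Probab.}, 6, 671--686.

Leadbetter, M. R. (1983). Extremes and local dependence in stationary sequences. \emph{Z. Wahrsch. Verw. Gebiete}, 65, 291--306.

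Leadbetter, M. R., Lindgren, G. and Rootz\'en, H. (1983). \emph{Extremes and Related Properties of Random Sequences and Processes}. Springer, New York.

Li, J. and Muirhead, S. (2026). The maximum of a strongly correlated Gaussian process. arXiv:2605.20700.

McCormick, W. P. (1980). Weak convergence for the maxima of stationary Gaussian processes using random normalization. \emph{Ann. Probab.}, 8, 483--497.

Mittal, Y. and Ylvisaker, D. (1975). Limit distributions for the maxima of stationary Gaussian processes. \emph{Stochastic Process. Appl.}, 3, 1--18.

Mittal, Y. and Ylvisaker, D. (1976). Strong laws for the maxima of stationary Gaussian processes. \emph{Ann. Probab.}, 4, 357--371.

O'Brien, G. L., Torfs, P. J. J. F. and Vervaat, W. (1990). Stationary self-similar extremal processes. \emph{Probab. Theory Related Fields}, 87, 97--119.

Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)}, 34, 335--343.

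Saumard, A. and Wellner, J. A. (2014). Log-concavity and strong log-concavity: a review. \emph{Stat. Surv.}, 8, 45--114.

Smith, R. L. (1988). A counterexample concerning the extremal index. \emph{Adv. Appl. Probab.}, 20, 681--683.

\endgroup
\end{document}
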